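# Spectral Weight of the 2D Hubbard Model: A Bound on Its Evolution from the Insulator to the Doped State

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact inequality is derived for the spectral weight $A(k,\omega)$ of the Hubbard model on the infinite square lattice. It holds for every $U\ge0$, at any fixed energy resolution, and uniformly down to $T=0$. The difference between doped and undoped spectra is bounded by a power of two static quantities, the free-energy cost of doping and the loss of antiferromagnetic correlation on a length $\ell$, up to a term that vanishes as $\ell\to\infty$. For $0<T\le t$ it follows that the spectrum is Hölder continuous in the doping at half filling. At $T=0$, a continuous evolution of the spin correlation forces a continuous evolution of the entire spectrum.

---

Photoemission finds a narrow dispersive band on top of a broad background both in insulating $\mathrm{Sr_2CuO_2Cl_2}$ and in metallic cuprates [1]. Preuss, Hanke and von der Linden [2] saw the same pattern in the 2D Hubbard model. They concluded that the doped spectrum grows continuously out of the insulating one, and that antiferromagnetic (AF) spin correlations govern this evolution. Their evidence came from maximum-entropy continuation of Monte Carlo data for $8\times8$ sites at $T\ge0.1t$. Such data cannot exclude a jump of the spectrum at infinitesimal doping in the infinite system. Nor can they exclude that some other order reshapes the spectrum while the spin correlations stay unchanged.

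In this work both possibilities are addressed by a rigorous inequality. The first is excluded at positive temperature, and the second is excluded down to $T=0$. The doped state may be metallic, striped, superconducting or phase separated. The energy resolution may be much finer than $J=4t^2/U$.

Earlier support for this picture is phenomenological [3] or numerical [4]. On the rigorous side, Néel order [5] and a Mott gap [6] are now known at half filling for large $U$. The closest result is the fermionic Lee–Yang theorem of Rayudu, Misawa, Zhao and Takahashi [7]. It excludes zeros of the partition function in a staggered field, which in the doped model must exceed a threshold set by the chemical potential. Here that theorem is extended to retarded sources and used to control doped states in zero field. To my knowledge no such bound on the doped spectrum was known.

Several tools are borrowed: polynomial contraction [8], the indefinite form familiar from sign-free simulations [9], the passage from exponential moments to entropy inequalities [10], conditioning on a few measured sites [11], and complex spin rotations [12].

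With $t=1$, the Hamiltonian is

$$H=-\sum_{\langle x,y\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12).\tag{1}$$

We fix $U\ge0$ and $0\le T\le1$. The positive constants $C,c$ depend only on $U$ and may change from line to line. Frequencies are measured from the chemical potential at half filling. States $\rho$ of the infinite lattice are even and translation invariant; a periodic state is replaced by its average over translations.

Write $O(z)=e^{zH}Oe^{-zH}$ and

$$g(r,z)=\tfrac12\sum_\sigma\rho\big(c^\dagger_{0\sigma}(z)c_{r\sigma}\big),\qquad \tilde g(r,z)=\tfrac12\sum_\sigma\rho\big(c_{r\sigma}c^\dagger_{0\sigma}(z)\big).$$

The Fourier transform of the spectral weight, and the spectral weight at resolution $\Gamma$, are

$$\hat A(k,s)=\sum_re^{-ik\cdot r}[g+\tilde g](r,is),\qquad A^\Gamma(k,\omega)=\int_{-1/\Gamma}^{1/\Gamma}\frac{ds}{2\pi}(1-\Gamma|s|)\hat A(k,s)e^{-i\omega s}.\tag{2}$$

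Thus $|\hat A|\le1$, and $A^\Gamma$ is $A$ convolved with a positive normalized kernel of width of order $\Gamma$.

Let $\mathbf M_x=2(-1)^x\mathbf S_x$, $\mathbf M=\sum_x\mathbf M_x$ and $M=M^z$. The AF correlation on the length $\ell$ is

$$S_\ell(\rho)=\ell^{-4}\sum_{x,y\in\ell\times\ell\ {\rm block}}\rho(\mathbf M_x\cdot\mathbf M_y).$$

Let $f(\rho)$ be the free energy per site of $\rho$ for $H$ at temperature $T$. Let $f_h$ be the equilibrium free energy per site of $H-hM$; see [13] for the variational principle and the standard properties of the entropy. Put

$$\phi(\rho)=f(\rho)-f_0\ge0,\qquad m(h)=(f_0-f_h)/h.$$

By concavity, $m(h)$ decreases to the spontaneous staggered magnetization $m_*$ as $h\downarrow0$.

By the undoped state we mean any $\rho_0$ with $\phi=0$ and $S_\ell\ge m_*^2$ for all $\ell$. Equilibrium states in a field $h$ have $\phi\le h$ and staggered magnetization at least $m(h)$. Their limits as $h\downarrow0$ therefore qualify.

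**The main result** is that, for every $\rho$, every even $\ell\ge4$ and every $\Gamma>0$,

$$\boxed{\ \sup_{k,\omega}\big|A^\Gamma_\rho(k,\omega)-A^\Gamma_{\rho_0}(k,\omega)\big|\le\frac C\Gamma\,D^{\theta},\qquad\theta=c\,e^{-C/\Gamma},\ }\tag{3}$$

where

$$D=\big(m_*^2-S_\ell(\rho)\big)_++\ell\,\phi(\rho)+\kappa_\ell,\qquad\kappa_\ell=m(\ell^{-1/3})-m_*+\ell^{-1/3}.\tag{4}$$

The term $\kappa_\ell$ does not depend on $\rho$ and tends to zero as $\ell\to\infty$.

To prove (3) we may assume that $D\le1$ and that $\ell$ exceeds a fixed constant, since otherwise it is trivial. We work first on the $\ell\times\ell$ torus, with

$$V=\ell^2,\qquad h=\ell^{-1/3},\qquad\eta=h^2.$$

The torus free energy $F_h$ differs from $Vf_h$ by at most $C\ell$. Hence $m_\ell=(F_0-F_h)/(hV)$ equals $m(h)+O(h^2)$.

For any density matrix $\nu$ on the torus, let $\phi_\nu=(F(\nu)-F_0)/V$ and $m_\nu=|\nu(\mathbf M)|/V$. The variational principle, with the field along $\nu(\mathbf M)$, gives

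$$m_\nu\le m_\ell+\phi_\nu/h.\tag{5}$$

Label the modes by $j=(x,\sigma)$, write $j+r=(x+r,\sigma)$, and set

$$g_\nu=\frac1{2V}\sum_j\nu\big(c_j^\dagger(\tau)c_{j+r}\big).$$

The core of the proof is the following statement. There is $\tau_0>0$, depending only on $U$, such that for $0\le\tau\le\tau_0$ and every $r$ there is a number $g_*$, independent of $\nu$, with

$$|g_\nu-g_*|^2\le C\Delta_\nu,\qquad\Delta_\nu=m_\ell-m_\nu+C(h+\phi_\nu/h^2).\tag{6}$$

All states of low free energy and nearly maximal staggered moment thus have nearly the same propagator. It suffices to prove (6) for $T>0$. The constants are uniform and $g_*$ will be bounded, so $T=0$ follows along a subsequence.

We obtain (6) from a generating function. Write $1/T=2Na$ with $N$ an integer and $\tau_0\le a\le2\tau_0$. For a set of modes $I=\{j_1,\dots,j_n\}$, let $C_I=c_{j_1}\cdots c_{j_n}$ and $C_{I+r}=c_{j_1+r}\cdots c_{j_n+r}$. Define

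$$W(\lambda)=\sum_I\lambda^{|I|}C_I^\dagger e^{-\tau H}C_{I+r},\qquad X(\lambda)=e^{-(a-\tau)H}e^{\eta M}W(\lambda)e^{\eta M}.$$

The first step is to show that

$$\mathcal Z(\lambda,\lambda')={\rm Tr}\,\big[X(\bar\lambda')^\dagger X(\lambda)\big]^N\ne0\qquad\text{for }|\lambda|,|\lambda'|<\eta/2.\tag{7}$$

It will be essential that this radius is linear in $\eta$.

Introduce auxiliary fermions $d_j$ with vacuum projector $P$. If $\gamma^2=\lambda$, expansion of the exponentials gives

$$W(\lambda)P=P\,e^{\gamma\sum_jc_j^\dagger d_j}\,e^{-\tau H}\,e^{\gamma\sum_jd_j^\dagger c_{j+r}}P.$$

The adjoint has the same form with $r\to-r$. Apply the Trotter formula to every exponential of $H$. Up to a positive constant, each interaction factor equals $1$ for $M_x=\pm1$ and a number $q\in(0,1]$ for $M_x=0$. Replace it for the moment by $\zeta^{1-M_x}$, with a separate variable $\zeta$ for each factor.

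The trace is now a free-fermion trace. Up to a nonzero constant it equals the determinant of a linear system for one-particle vectors $\psi_i=(u_i,v_i)$, one for each time step, with antiperiodic closure. Here $u$ refers to the $c$ modes and $v$ to the $d$ modes. Let $\epsilon$ be the diagonal matrix with entries $(-1)^x\sigma$, where $\sigma=\pm1$, and put

$$\Omega(\psi)=u^\dagger\epsilon u-|v|^2.$$

We check that no step decreases $\Omega$ when all $|\zeta|\le1$. We use $1-e^{-2\eta}\ge\eta$ and $|\gamma|^2<\eta/2\le1/4$.

(a) Hopping preserves $\Omega$, because the hopping matrix is Hermitian and anticommutes with $\epsilon$.

(b) The factor $\zeta^{1-M_x}$ imposes $\zeta u'_+=u_+$ and $u'_-=\zeta u_-$ on the two modes of $x$ with $\epsilon=\pm1$. Written this way, the determinant represents the trace also at $\zeta=0$. The gain in $\Omega$ is $(1-|\zeta|^2)(|u'_+|^2+|u_-|^2)$.

(c) The factor $e^{\gamma\sum d^\dagger c}Pe^{\eta M}$ gives $u'=e^{\eta\epsilon}u$ and $v'_j=\gamma u'_{j+r}$. The gain is at least $(\eta-|\gamma|^2)|u'|^2+|v|^2$, which is positive unless $\psi=0$.

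(d) The factor $e^{\eta M}Pe^{\gamma\sum c^\dagger d}$ gives $u'=e^{\eta\epsilon}y$ and $v'=0$, where $y=u+\gamma v$. The gain is at least $\eta|y|^2-2|\gamma||y||v|+(1-|\gamma|^2)|v|^2\ge0$.

For an antiperiodic solution the gains sum to zero, so each vanishes. By (c), $\psi$ is then zero at one step. It stays zero at all later steps; at $\zeta=0$ this follows from the vanishing gain in (b). The determinant therefore has no zero when all $|\zeta|\le1$.

As a function of any one $\zeta$ the trace has degree at most two. It thus has the form $\Pi(\zeta)=\Pi(0)(1-a_1\zeta)(1-a_2\zeta)$ with $|a_1|,|a_2|<1$. Restoring the true interaction factor replaces it by

$$\tfrac12(1+q)\Pi(1)+\tfrac12(1-q)\Pi(-1).$$

This is nonzero, because $\Pi(1)/\Pi(-1)$ is a product of two numbers with positive real part. We restore the factors one at a time, keeping the remaining variables in the closed unit disc. In the Trotter limit, Hurwitz's theorem and $\mathcal Z(0,0)>0$ give (7).

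The second step is the factorization, for $|\lambda|\le\eta$,

$$X(\lambda)=e^{-aH}e^{Z}E,\qquad Z=Z^\dagger,\qquad\|Z\|\le C\eta V,\qquad\|E^{\pm1}\|\le e^{C\eta^2V},\tag{8}$$

$$\Big\|Z-{\rm Re}\Big[\eta M(\tau)+\eta M+\lambda\sum_jc_j^\dagger(\tau)c_{j+r}\Big]\Big\|\le C\eta^2V,\tag{9}$$

where Re denotes the Hermitian part.

To keep track of the volume we use majorants. Write $O\ll o(w)=\sum o_nw^n$ if $O$ is a linear combination of products of the $c$ and $c^\dagger$, and the absolute coefficients of the products of length $n$ sum to at most $o_n$. Then $\|O\|\le o(1)$, and majorants multiply.

Call $Q$ *extensive* if it is the sum of the $2\mathbb Z^2$ translates of an even operator with a majorant $q(w)$. Its *size* is the value of $q$ at a fixed $w\in(1,2]$. In a commutator, each pair of factors contracts for at most one translate. Hence

$$[Q,O]\ll q'(w)\,o'(w).\tag{10}$$

Summing the commutator series, $e^QOe^{-Q}$ is majorized by $o$ composed with the unit-time flow of $\dot w=q'(w)$.

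Consequently, if $Q_1,Q_2$ have sizes $\alpha_1,\alpha_2$, their commutator has size at most $C\alpha_1\alpha_2$ at a slightly smaller $w$. The same holds for $e^{Q_1}Q_2e^{-Q_1}-Q_2$ when $\alpha_1$ is small. We reduce $w$ only a fixed number of times.

The majorant of $H$ is $C(w^2+w^4)$, apart from a constant. Choose $\tau_0\le1/2$ so small that these rules apply to $Q_1=zH$ for $|z|\le2\tau_0$, and that $c_j^\dagger(z)\ll p(w)$ there, with $p$ convergent beyond $w=2$. None of these choices depends on $\ell$ or $r$.

Now put $Y(\lambda)=e^{\tau H}W(\lambda)$. Differentiation of the defining sum gives $\partial_\lambda Y=\sum_jc_j^\dagger(\tau)Yc_{j+r}$. As formal power series in $\lambda$, with $b_j=Yc_{j+r}Y^{-1}$, we therefore have

$$\partial_\lambda Y=KY,\qquad K=\sum_jc_j^\dagger(\tau)b_j,\qquad\partial_\lambda b_j=[K,b_j].$$

A $2\times2$ cell has eight modes. By (10) and induction on the order in $\lambda$, each $b_j$ is majorized by the solution of

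$$\partial_\lambda B=8\,\partial_w(pB)\,\partial_wB,\qquad B(0,w)=w.$$

The Cauchy–Kovalevskaya theorem at $(\lambda,w)=(0,2)$ shows that this series converges at $w=2$ for $|\lambda|\le c$. So $K(\lambda)$ has bounded size, and $K(\lambda)-K(0)$ has size $O(|\lambda|)$.

It follows that $e^{aH}X=e^{\eta M(\tau)}Y(\lambda)e^{\eta M}$ is the endpoint of a path $Y_u$ with $Y_0=1$ and $\dot Y_u=K_uY_u$. On three successive unit intervals $K_u$ is $\eta M$, then $\lambda K((u-1)\lambda)$, then $\eta M(\tau)$. Each has size $O(\eta)$.

Write $\int_0^uK_{u'}du'=Z_u+iZ'_u$ with $Z_u,Z_u'$ Hermitian, and set $E_u=e^{-iZ'_u}e^{-Z_u}Y_u$. The first-order terms cancel in $\dot E_uE_u^{-1}$, which therefore has size $O(\eta^2)$. This proves (8) and (9), with $Z=Z_3$ and $E=e^{iZ'_3}E_3$.

We also need that states of low free energy are nearly stationary. Let $Q$ be Hermitian and of bounded size. Conjugating $\nu$ by $e^{iuQ}$ preserves its entropy, so

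$$|u|\,|\nu([H,Q])|\le V\phi_\nu+CVu^2\qquad\text{for all real }u.$$

Optimize in $u$, apply the result to the Hermitian and anti-Hermitian parts of $Q(z)$, and integrate over $z$. For every $Q$ of bounded size this gives

$$|\nu(Q(z))-\nu(Q)|\le CV\sqrt{\phi_\nu},\qquad-2\tau_0\le z\le2\tau_0.\tag{11}$$

The third step compares lower and upper bounds on

$$\Phi(\lambda)=\frac{\ln\mathcal Z(\lambda,\bar\lambda)}{2NV}+\frac{aF_0}V.$$

For the lower bound we use $\|e^Ae^B\|_{2N}\ge\|e^{A+B}\|_{2N}$, valid for Hermitian $A,B$ in Schatten norms [14]. Together with (8) and the variational principle it gives

$$\mathcal Z(\lambda,\bar\lambda)\ge e^{-CN\eta^2V}\,{\rm Tr}\,e^{-H/T+2NZ}\ge e^{-CN\eta^2V-F(\nu)/T+2N\nu(Z)}.$$

Spin rotations change neither $g_\nu$ nor $\phi_\nu$, so we may assume $\nu(M)=Vm_\nu$. Then (9), (11) and $2\eta\sqrt{\phi_\nu}\le\eta^2+\phi_\nu$ yield

$$\Phi(\lambda)\ge2\eta m_\nu+2\,{\rm Re}(\lambda g_\nu)-C(\phi_\nu+\eta^2).\tag{12}$$

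For the upper bound take first $\lambda=0$, and replace $\eta$ in $X$ by a variable $\eta'\in[0,\eta]$. Let $\tilde\nu$ be the state proportional to $(XX^\dagger)^N$. Then $\Phi(0)$ vanishes at $\eta'=0$, and

$$\partial_{\eta'}\Phi(0)=\frac1V{\rm Re}\,\tilde\nu\big((\partial_{\eta'}X)X^{-1}\big)=\frac1V{\rm Re}\,\tilde\nu\big(M(\tau-a)+M(-a)\big)+O(\eta).$$

By (8), $XX^\dagger$ lies between the two operators $e^{-2aH\mp C\eta V}$. The logarithm is operator monotone, so $\tilde\nu$ is the Gibbs state of a Hamiltonian within $C\eta V$ of $H$. Hence $\phi_{\tilde\nu}\le C\eta$. Using (11) and (5) and integrating over $\eta'$, we find

$$\Phi(0)\le2\eta(m_\ell+Ch).\tag{13}$$

By (7), the function $\Psi=(2NV)^{-1}\ln[\mathcal Z(\lambda,\lambda')/\mathcal Z(0,0)]$ is analytic for $|\lambda|,|\lambda'|<\eta/2$. Hölder's inequality and (8) give ${\rm Re}\,\Psi\le C\eta$. On each complex line $(\lambda,\lambda')=(e^{i\chi}w,e^{-i\chi}w)$, the Borel–Carathéodory inequality bounds the $n$th Taylor coefficient by $C\eta(2/\eta)^n$. Thus $g_*=\partial_\lambda\Psi(0,0)$ is bounded, and

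$$\Phi(\lambda)\le\Phi(0)+2\,{\rm Re}(\lambda g_*)+C|\lambda|^2/\eta\qquad\text{for }|\lambda|\le\eta/4.\tag{14}$$

Combining (12)–(14),

$${\rm Re}\,[\lambda(g_\nu-g_*)]\le\eta\Delta_\nu+C|\lambda|^2/\eta.$$

At $\lambda=0$ this shows $\Delta_\nu\ge0$. If $\Delta_\nu\le1$, choose $|\lambda|=\eta\sqrt{\Delta_\nu}/4$ with the best phase. If $\Delta_\nu>1$, use that $g_\nu$ and $g_*$ are bounded. This proves (6).

A doped state need not have a net staggered moment. The fourth step converts its short-range order into one. Let $\nu$ be the restriction of $\rho$ to an $\ell\times\ell$ block, regarded as a state on the torus. Subadditivity of the entropy gives $\phi_\nu\le\phi(\rho)+C/\ell$.

Choose three disjoint random sets of $\ell$ sites each, and measure $M_x^\alpha$ on the $\alpha$th set, $\alpha=x,y,z$. Let $\nu'$ be the conditional state, and let $\mathbb E$ average over sites and outcomes.

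A product of $n$ fermion operators meets a measured site with probability at most $3n/\ell$. Otherwise its mean is unchanged. The mean entropy falls by at most $3\ell\ln3$. Therefore

$$\mathbb E\,\phi_{\nu'}\le\phi(\rho)+C/\ell,\qquad|\mathbb E\,g_{\nu'}-g_\nu|\le C/\ell.\tag{15}$$

For fixed $\alpha$ the $M^\alpha_x$ commute, so their sample mean estimates $M^\alpha/V$ with mean square error at most $1/\ell$. Remove from $M^\alpha$ the $2\ell$ sites measured along other axes. This changes $M^\alpha/V$ by $O(1/\ell)$ and makes it commute with all the measurements. Its mean conditional variance is then at most the mean square error of the sample mean, which is $O(1/\ell)$. Summing over $\alpha$,

$$\mathbb E\,m_{\nu'}^2\ge S_\ell(\rho)-C/\ell.\tag{16}$$

Next use the elementary inequality

$$(m_\ell-m_{\nu'})_+^2\le m_\ell^2-m_{\nu'}^2+(m_{\nu'}^2-m_\ell^2)_+.$$

By (5), its last term is at most $2\phi_{\nu'}/h$. By (15), (16) and (4), the mean of the right side is at most $CD$. Also $\mathbb E\,\phi_{\nu'}/h^2\le CD$. Hence $\mathbb E\,\Delta_{\nu'}\le C\sqrt D$, and averaging (6) gives

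$$|g_\nu-g_*|\le CD^{1/4}.$$

The last step returns to the infinite lattice and to real frequencies. Let $|r|\le1/D$, which is at most $\ell^{1/3}$. At sites farther than $2\sqrt\ell$ from the edge of the block, the series for $c^\dagger(\tau)$ on the torus and on the plane agree up to order $\sqrt\ell$. The remainders are exponentially small. So $g_\nu=g(r,\tau)+O(\ell^{-1/2})$.

The same argument applies to $\rho_0$, with the same $g_*$ and with $\kappa_\ell\le D$ in place of $D$. We conclude that

$$|g_\rho(r,\tau)-g_{\rho_0}(r,\tau)|\le CD^{1/4},\qquad0\le\tau\le\tau_0,\quad|r|\le1/D.\tag{17}$$

The transformation $c_{x\sigma}\to(-1)^xc^\dagger_{x\sigma}$ preserves $H$ and $\mathbf M^2$. It gives the same bound for the spin average of $\rho(c_0(\tau)c_r^\dagger)$. By (11), the bound then holds for $\tilde g(r,-\tau)$ as well.

Real-time evolution preserves norms, so $g$ and $\tilde g$ are analytic and bounded by $C$ in the strip $|{\rm Re}\,z|<2\tau_0$. Seen from $z=is$, each of the segments $[0,\pm\tau_0]$ has harmonic measure at least $ce^{-C|s|}$, by a Harnack chain along the strip. The two-constants theorem therefore extends (17), for both functions, to $z=is$. The bound there is $CD^\vartheta$ with $\vartheta=ce^{-C|s|}\le1$.

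We use this for $|r|\le D^{-\vartheta/4}$. For larger $r$ we use the fermionic Lieb–Robinson bound $\|\{c_0^\dagger(is),c_r\}\|\le Ce^{C|s|-|r|}$ [15]. Summation gives

$$|\hat A_\rho(k,s)-\hat A_{\rho_0}(k,s)|\le Ce^{C|s|}D^{\vartheta/2}.$$

Take the geometric mean of this bound, with weight $1/(1+|s|)$, and the trivial bound $2$. This removes the factor $e^{C|s|}$. Insertion in (2) completes the proof of (3).

We turn to the consequences, beginning at half filling. Letting $\ell\to\infty$ in (3) shows that all undoped states $\rho_0$ have the same spectral weight.

For $T>0$ the remainder $\kappa_\ell$ obeys a power law, as the method of [12] shows. On a large torus, place a field $h\le T$ along the $x$ axis. Conjugate by $\exp\sum_xa_xS_x^z$, where

$$a_x=-\alpha\ln_+\frac L{1+|x|},\qquad0<\alpha\le1,\quad L\ge1.$$

This multiplies $S_0^+$ by $L^{-\alpha}$. It changes the Hermitian part of the Hamiltonian by at most

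$$2\sum_{\langle x,y\rangle}\Big[\cosh\frac{a_x-a_y}2-1\Big]+h\sum_x[\cosh a_x-1]\le C_1\alpha^2(1+\ln L)+ChL^2,$$

with $C_1\ge1$. Since $\|e^A\|_1\le{\rm Tr}\,e^{{\rm Re}A}$ [14],

$$|\langle S_0^+\rangle|\le L^{-\alpha}\exp\big\{[C_1\alpha^2(1+\ln L)+ChL^2]/T\big\}.$$

Choose $\alpha=T/(2C_1)$ and $L=\sqrt{T/h}$. Because $T^{-cT}$ is bounded, the staggered magnetization is at most $Ch^{cT}$. For $h>T$ this bound is trivial. Integrating over the field gives

$$m_*=0,\qquad\kappa_\ell\le C\ell^{-cT}.\tag{18}$$

In particular, for $T>0$ every half-filled equilibrium state is a $\rho_0$.

Consider now the doped system. An equilibrium state $\rho_\delta$ minimizes $f$ at density $1-\delta$. By particle–hole symmetry, $f_0$ is attained at density one. Mixing such a minimizer with the empty or the full lattice shows that $\phi(\rho_\delta)\le C|\delta|$. This has three implications.

First, for $0<T\le t$, insert (18) in (4) and take $\ell$ of order $|\delta|^{-1/2}$. With no further hypothesis,

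$$\boxed{\ \sup_{k,\omega}\big|A^\Gamma_{\rho_\delta}(k,\omega)-A^\Gamma_{\rho_0}(k,\omega)\big|\le\frac C\Gamma\,|\delta|^{\,cT\theta}.\ }\tag{19}$$

This covers the couplings and temperatures of [2], now on the infinite lattice.

Second, at $T=0$, suppose that the spin correlations return to those of the undoped state, in the weak sense that

$$\limsup_{\ell\to\infty}\ \liminf_{\delta\to0}S_\ell(\rho_\delta)\ge m_*^2.\tag{20}$$

Then (3) gives $A^\Gamma_{\rho_\delta}\to A^\Gamma_{\rho_0}$ uniformly in $k$ and $\omega$, for every $\Gamma$. Condition (20) does not require long-range order at any $\delta\ne0$. Equivalently, the spectrum can jump on doping only if the AF correlation jumps too.

The same conclusion holds for heating. A state in equilibrium at temperature $T'$ and doping $\delta$ lies at most $C(|\delta|+T')$ per site above the undoped ground state, so (3) applies with $T=0$. Doping and temperature enter through one and the same bound, in line with the similarity noted in [2] between the warm insulator and the doped metal.

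Third, an infinitesimal pinning field removes the need for (20). Let $\rho$ be a ground state of $H-hM$ at doping $\delta$. The mixing argument bounds its energy by $f_h+C|\delta|$. Hence $\phi\le h+C|\delta|$, and its staggered magnetization is at least $m_*-C|\delta|/h$. When $h\to0$ and $\delta/h\to0$, we have $D\to\kappa_\ell$ for each $\ell$, so $A^\Gamma_\rho\to A^\Gamma_{\rho_0}$. Including the field in the time evolution does not change this limit. Each term of the sum in (2) changes by $o(1)$ as $h\to0$, and the Lieb–Robinson bound is uniform for $h\le1$.

In each case the individual spectral features are inherited. Suppose that, for every $k$, the undoped spectrum $A^\Gamma_{\rho_0}$ at an energy $E_k$ exceeds its values at $E_k\pm w$ by a fixed amount. For small doping, the doped spectrum then has a peak within $w$ of $E_k$ at every $k$. The two bandwidths differ by at most $2w$. Shadow bands and the background are inherited in the same way. Kampf and Schrieffer [3] took the control of the spectrum by AF correlations as the premise of an approximate self-energy. Near half filling, (3) derives such a control from the Hamiltonian.

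The result has limits. It transfers the undoped dispersion to the doped system but does not compute it, so the width of order $J$ remains a numerical finding. The exponent $\theta$ is small at fine resolution, and the bound gives no useful number at $\delta=0.05$. Whether (20) always holds at $T=0$ in strictly zero field is not decided here.

In summary, the change of the spectral weight of the 2D Hubbard model on doping has been bounded, for every $U\ge0$ and on the infinite lattice, by the free-energy cost and the loss of AF correlation. The evolution away from half filling is Hölder continuous for $0<T\le t$. In the ground state it can be discontinuous only if the AF correlation is.

**References**

[1] B. O. Wells et al., Phys. Rev. Lett. **74**, 964 (1995); D. S. Dessau et al., Phys. Rev. Lett. **71**, 2781 (1993).

[2] R. Preuss, W. Hanke and W. von der Linden, Phys. Rev. Lett. **75**, 1344 (1995); cond-mat/9412089.

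[3] A. P. Kampf and J. R. Schrieffer, Phys. Rev. B **42**, 7967 (1990).

[4] C. Gröber, R. Eder and W. Hanke, Phys. Rev. B **62**, 4336 (2000); M. Kohno, Phys. Rev. Lett. **108**, 076401 (2012); Y. Wang et al., Commun. Phys. **3**, 210 (2020).

[5] A. Mishra and A. Senthilkumar, arXiv:2612.23527, using N. Chadha et al., arXiv:2611.03241.

[6] *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

[7] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, *Lee–Yang theorem for fermions*, arXiv:2609.23942.

[8] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[9] L. Wang, Y.-H. Liu, M. Iazzi, M. Troyer and G. Harcos, Phys. Rev. Lett. **115**, 250601 (2015); Z.-C. Wei, arXiv:1712.09412.

[10] S. G. Bobkov and F. Götze, J. Funct. Anal. **163**, 1 (1999).

[11] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016). Local spin measurements are also used in [5].

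[12] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[13] H. Araki and H. Moriya, Rev. Math. Phys. **15**, 93 (2003).

[14] R. Bhatia, *Matrix Analysis* (Springer, 1997), Sec. IX.3.

[15] B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).
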